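\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[textwidth=6in,textheight=9in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\Wh}{\mathsf{Wh}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Restate}[2]{\medskip\par\noindent{\bf Theorem \ref{#1}.} {\it #2}\par\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The word problem for Chevalley groups and $\Out(F_n)$]{Geometry of the word problem for Chevalley groups and automorphism groups of free groups}
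\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\SL_n(\Z)$ is autostackable for every $n$, answering a question raised in 2021. More generally, the group of integer points of a simply connected Chevalley group with no factor of type $G_2$ is autostackable. To our knowledge these are the first irreducible lattices of higher rank known to have this property.

For the proof we introduce guided flow functions, whose paths may depend on the normal forms of the vertices they visit, and we show that a group with a guided flow function is autostackable. Finally, we show that $\Aut(F_n)$ and $\Out(F_n)$ are autostackable for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

An automatic structure solves the word problem by means of finite state automata, but several of the most studied finitely presented groups do not have one. For $n\ge3$ the group $\SL_n(\Z)$ is not automatic~\cite[Chapter~10]{ECHLPT}. Neither are $\Aut(F_n)$ and $\Out(F_n)$, whose Dehn functions are exponential~\cite{BV,HaMo}. Autostackability, due to Brittenham, Hermiller and Holt~\cite{BHH}, keeps the automata and drops the fellow traveler condition. Brittenham, Hermiller and Susse~\cite{BHS} proved that it holds for all closed 3-manifold groups. In this paper we prove that it holds for the three families above.

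The definition is as follows. Let $A$ be a finite inverse-closed generating set of a group $G$, and let $T$ be a spanning tree of the Cayley graph. Write $e_{g,a}$ for the edge from $g$ labeled by $a$. A \emph{flow function} assigns to each directed edge $e$ a directed path $\Phi(e)$, subject to three conditions.
\begin{description}
\item[(F1)] The path $\Phi(e)$ starts and ends where $e$ does, and its length is bounded independently of $e$.
\item[(F2)] If $e$ lies in $T$, then $\Phi(e)=e$.
\item[(F3)] Every sequence $e_1,e_2,\dots$ of edges outside $T$, with $e_{i+1}$ on $\Phi(e_i)$ for all $i$, is finite.
\end{description}
The normal form $\nf(g)$ is the label of the reduced path in $T$ from $1$ to $g$. The group is \emph{autostackable} if $A$, $T$ and $\Phi$ can be chosen so that the triples $(\nf(g),a,\text{label of }\Phi(e_{g,a}))$ form a synchronously regular language. An automaton for this language rewrites any word to its normal form by repeatedly replacing the first edge that leaves $T$.

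Groups with finite convergent rewriting systems, and automatic groups with prefix-closed normal forms, are autostackable~\cite{BHH}. So are Stallings' group~\cite{BHJ}, the Baumslag--Gersten group~\cite{HM}, Thompson's group $F$~\cite{CGHJS}, and groups with the falsification by fellow traveler property~\cite{DeClerk}. Gray and Linton~\cite{GL} have recently found finite convergent rewriting systems for many graphs of free groups. At a 2021 problem session~\cite{ICERM}, Hermiller and Kapovich raised the question of autostackability for $\SL_n(\Z)$ with $n\ge3$, and for irreducible lattices of higher rank. We know of no earlier answer for any such lattice, nor for $\Aut(F_n)$ or $\Out(F_n)$ with $n\ge3$.

Our starting point is the combination theorem for graphs of groups in~\cite[Theorem~3.5]{BHS}. There a normal form is a word for a subgroup followed by regular transversal words, which trace out a path in the Bass--Serre tree. The flow carries the generators of each edge group backward along that path. We replace the tree by the rational Tits building, with the Borel subgroup in the role of the edge groups. The building contains cycles, and to flow across a cycle one must compare the sizes of matrix entries. The automaton that reads our normal forms supplies only the signs of certain entries. We make the comparisons by letting the flow path visit nearby vertices and read the signs there.

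After the background in Section~\ref{sec:background}, we formalize this in Section~\ref{sec:guided}. A flow function is \emph{guided} if its paths are built in boundedly many legs, each chosen from finite state information about the vertices already reached.

\Restate{thm:guided}{A group with a guided flow function is autostackable, with the same normal forms.}

Section~\ref{sec:chevalley} contains the main result.

\Restate{thm:chevalley}{Let $\mathbf G$ be a simply connected Chevalley group scheme whose root system has no component of type $G_2$. Then $\mathbf G(\Z)$ is autostackable. In particular $\SL_n(\Z)$, $\GL_n(\Z)$ and $\Sp_{2n}(\Z)$ are autostackable for all $n$.}

This settles the question for $\SL_n(\Z)$ and gives autostackable lattices of each of the types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$ and $F_4$. We do not decide whether every lattice of higher rank is autostackable; see Remark~\ref{rmk:limits}.

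In Section~\ref{sec:free} we turn to free groups. Here the automaton supplies the set of short subwords of a basis, and we give a form of peak reduction that needs no other information.

\Restate{thm:out}{The groups $\Out(F_n)$ and $\Aut(F_n)$ are autostackable for all $n$.}

Both proofs use classical reduction arguments. The descent on one coordinate in Section~\ref{sec:chevalley} is in the spirit of the modular symbol algorithms of Ash and Rudolph~\cite{AR} and Gunnells~\cite{Gunnells}, and explicit presentations of these groups were given by Behr~\cite{Behr}. Section~\ref{sec:free} uses the marked graphs of Culler and Vogtmann~\cite{CV}, Whitehead's cut vertex lemma~\cite{Whitehead} with the proof by folds of Heusener and Weidmann~\cite{HW}, and Mosher's choice of a base point by a triple of ends~\cite{Mosher}. Our unfoldings are a combinatorial version of Hatcher's sphere surgery~\cite{Hatcher}. What is new in both sections is that the reductions are directed by a finite state automaton.

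\section{Background: Definitions and notation}\label{sec:background}

\subsection{Regular languages and autostackability}

We use the closure properties of regular languages~\cite[Chapter~1]{ECHLPT} freely. Generating sets are finite and inverse-closed, and no letter represents the identity. As in~\cite[proof of Theorem~5.1]{BHS}, different letters may represent the same element; they then label different edges.

Spanning trees correspond to prefix-closed sets $\Nf$ of normal forms. The edge $e_{g,a}$ is a \emph{tree edge} exactly when $\nf(g)a\in\Nf$ or $\nf(g)$ ends in $a^{-1}$. Suppose that $\Nf$ is regular. We call a function from $G$ to a finite set \emph{readable} if the normal forms in each of its fibers form a regular language. For example, whether $e_{g,a}$ is a tree edge is a readable function of $g$. A flow function has only finitely many labels, so it gives an autostackable structure if and only if, for each $a\in A$, the label of $\Phi(e_{g,a})$ is a readable function of $g$.

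Given $\Phi$ satisfying (F1) and (F2), call an edge \emph{settled} if no infinite sequence of the kind described in (F3) begins with it. Tree edges are settled, and $e$ is settled if all edges of $\Phi(e)$ are. Property (F3) says that every edge is settled.

\begin{thm}[{\cite[Theorems~3.3 and~3.4]{BHJ}, \cite[Proposition~4.3]{HM}}]\label{thm:closure}
The class of autostackable groups is closed under extensions and finite index supergroups. A group that is autostackable over $A$ is autostackable over every generating set containing $A$.
\end{thm}

In particular, finitely generated nilpotent groups are autostackable.

\subsection{Chevalley groups}

Our reference is~\cite{Steinberg}. Let $\mathbf G$ be a simply connected Chevalley group scheme with standard Borel subgroup $\mathbf B$ and Weyl group $W$, and let $G=\mathbf G(\Z)$. The letters $\alpha,\beta$ always denote simple roots. Set
\[
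x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
y=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad h=\omega^2=-I,
\]
and let $x_\alpha,y_\alpha,\omega_\alpha,h_\alpha$ be their images under the root homomorphism $\varphi_\alpha\colon\SL_2\to\mathbf G$. For any positive root $\gamma$, write $x_\gamma$ for the root element $x_\gamma(1)$. Let $U$, $H$ and $N$ be the subgroups generated by the $x_\gamma$, the $h_\alpha$ and the $\omega_\alpha$, respectively. Let $U^\alpha$ be generated by the $x_\gamma$ with $\gamma\ne\alpha$. The following facts are in~\cite[Chapters~3 and~8]{Steinberg}; the last is Theorem~15 there.
\begin{description}
\item[(C1)] The group $U$ is nilpotent, $B:=G\cap\mathbf B(\Q)$ equals $U\rtimes H$, and $N$ is finite with $N/H=W$. An element of $H$ conjugates each $x_\gamma$ to $x_\gamma^{\pm1}$. It acts on $\varphi_\alpha(\SL_2)$ either trivially or as conjugation by $\mathrm{diag}(1,-1)$.
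\item[(C2)] The group $\varphi_\alpha(\SL_2(\Z))$ normalizes $U^\alpha$, and $\omega_\alpha^{-1}x_\gamma\omega_\alpha=x_{s_\alpha\gamma}^{\pm1}$ for positive $\gamma\neq\alpha$.
\item[(C3)] Each $g\in G$ lies in $\mathbf B(\Q)w\mathbf B(\Q)$ for a unique $w=w(g)\in W$, and $w(g\omega_\alpha)$ is $w(g)$ or $w(g)s_\alpha$.
\item[(C4)] Let $\YY\subset\SL_2(\Q)$ be a set of representatives of the nontrivial right cosets of the upper triangular subgroup. If $w=s_{\alpha_1}\cdots s_{\alpha_k}$ is reduced, then each element of $\mathbf B(\Q)w\mathbf B(\Q)$ is uniquely of the form $b\,\varphi_{\alpha_1}(Y_1)\cdots\varphi_{\alpha_k}(Y_k)$ with $b\in\mathbf B(\Q)$ and $Y_i\in\YY$.
\end{description}
We write $B^+$ for the identity component of $\mathbf B(\R)$. A simple root $\alpha$ is a \emph{descent} of $w$ if $ws_\alpha$ is shorter than $w$; equivalently, if $w\alpha$ is negative.

\subsection{Folds}

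A \emph{fold} of a graph identifies two edges with the same terminal vertex. If their initial vertices differ, the fold is a homotopy equivalence; otherwise it lowers the rank. Stallings~\cite{Stallings} showed that a map of finite connected graphs taking edges to edges factors as a sequence of folds followed by an immersion, and that an immersion which is surjective on fundamental groups is an embedding.

\section{Guided flow functions}\label{sec:guided}

In this section we show that a flow function may consult the normal forms of vertices other than the initial one, provided that its path first travels to them.

\begin{defn}
Let $\Phi$ be a flow function for $G$ over $A$ with regular normal forms. We call $\Phi$ \emph{guided} if there are a readable function $\tau\colon G\to S$, an integer $K\ge1$, and words
\[
\lambda(a;s_1,\dots,s_i)\in A^*\qquad(a\in A,\ 1\le i\le K,\ s_j\in S)
\]
with the following property. For every non-tree edge $e_{g,a}$, the path $\Phi(e_{g,a})$ is a concatenation of $K$ possibly empty \emph{legs}, and the $i$th leg is labeled by $\lambda(a;\tau(g_1),\dots,\tau(g_i))$, where $g_j$ is the initial vertex of the $j$th leg.
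\end{defn}

\begin{thm}\label{thm:guided}
A group with a guided flow function is autostackable, with the same normal forms.
\end{thm}

\begin{proof}
We store the information gathered so far in a new generator, which represents the part of the path still to be traveled. A \emph{history} of length $i$, where $0\le i\le K$, is a tuple $\eta=(a;s_1,\dots,s_i)$. Its \emph{remainder} is the group element
\[
\bar\eta:=\bigl(\lambda(a;s_1)\cdots\lambda(a;s_1,\dots,s_i)\bigr)^{-1}a .
\]
For $\eta$ of length $0$ put $c_\eta:=a$. For $\eta$ of length strictly between $0$ and $K$ with $\bar\eta\ne1$, adjoin to $A$ a new letter $c_\eta$ representing $\bar\eta$, and an inverse letter. For $\eta$ of positive length define a word $[\eta]$ as follows. It is empty if $\bar\eta=1$. Otherwise it is $c_\eta$ if the length is less than $K$, and $\nf(\bar\eta)$ if the length is $K$.

\step{The flow function:} Keep the same tree, and let $\Phi'$ fix its edges. For a non-tree edge from $g$ labeled by $c_\eta$, let $\eta'$ be $\eta$ with $\tau(g)$ appended, and let the path $\Phi'(e_{g,c_\eta})$ have label $\lambda(\eta')[\eta']$. For the inverse of a new letter $c_\eta$, use the label $\nf(\bar\eta^{-1})$. Properties (F1) and (F2) hold, and all labels are readable functions of the initial vertex.

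\step{Property (F3):} We first show that each edge $e$ labeled in $A$ is settled for $\Phi'$. Suppose that $e$ is not a tree edge. By well-founded induction, using (F3) for $\Phi$, we may assume that all edges of $\Phi(e)$ are settled for $\Phi'$. The path $\Phi'(e)$ is the first leg of $\Phi(e)$ followed by at most one new edge. Applying $\Phi'$ to that edge gives the second leg followed by at most one new edge, and so on. This stops as soon as the remainder is trivial, which happens after at most $K$ legs because $\Phi(e)$ ends where $e$ does. Hence $e$ is settled.

An arbitrary edge labeled by a new letter $c_\eta$ flows to edges labeled in $A$ and at most one edge with a longer history. It is therefore settled, by downward induction on the length of $\eta$. The remaining edges flow to paths labeled in $A$.
\end{proof}

\section{Chevalley groups}\label{sec:chevalley}

Throughout this section the root system has no component of type $G_2$. Order the simple roots so that, within each component, short roots precede long roots. For $w\ne1$ let $\alpha(w)$ be the least descent of $w$. Define the \emph{preferred} reduced word of $w$ recursively, as the preferred word of $ws_{\alpha(w)}$ followed by $s_{\alpha(w)}$. Prefixes of preferred words are preferred.

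We begin with the normal forms. A \emph{block} is a word in the regular language
\[
\YY:=\{\omega\}\ \cup\ \omega x\{x,y\}^*\ \cup\ \omega x^{-1}\{x^{-1},y^{-1}\}^* .
\]
The blocks in these three sets have \emph{sign} $0$, $+1$ and $-1$, respectively. Right multiplication by $x$, $y$ and $\omega$ sends a bottom row $(c,d)$ to $(c,c+d)$, $(c+d,d)$ and $(d,-c)$. By the subtractive Euclidean algorithm, as in the Calkin--Wilf tree~\cite{CW}, every coprime pair $(c,d)$ with $c>0$ is the bottom row of exactly one block. The sign of that block is the sign of $d$. Thus $\YY$ satisfies the hypothesis of (C4). Let $\YY_\alpha$ be the same language written in the letters $\omega_\alpha,x_\alpha^{\pm1},y_\alpha^{\pm1}$.

By Theorem~\ref{thm:closure}, $U$ has an autostackable structure $(\Nf_U,\Phi_U)$ over a generating set $A_U$ containing all the $x_\gamma^{\pm1}$. Let $A$ consist of $A_U$, the nontrivial elements of $H$, and the letters $y_\alpha^{\pm1}$ and $\omega_\alpha^{\pm1}$. In a word, the identity of $H$ stands for the empty word.

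\begin{prop}\label{prop:nf}
Let $\Nf$ be the set of words $u\,t\,Y_1\cdots Y_k$, where $u\in\Nf_U$, $t\in H$, $Y_i\in\YY_{\alpha_i}$, and $s_{\alpha_1}\cdots s_{\alpha_k}$ is a preferred word. Then $\Nf$ is a regular prefix-closed set of normal forms for $G$. For $g$ with this normal form, put
\[
\sigma(g):=t\,\omega_{\alpha_1}\cdots\omega_{\alpha_k}\in N .
\]
Then $\sigma$ is readable, the image of $\sigma(g)$ in $W$ is $w(g)$, and $g\in B^+\sigma(g)B^+$.
\end{prop}

\begin{proof}
Apply (C4) to $g\in G$. The blocks lie in $G$, so the factor $b$ lies in $B=U\rtimes H$. This gives existence and uniqueness of the normal form, and identifies $w(g)$. The languages $\Nf_U$ and $\YY$ are regular, nonempty prefixes of blocks are blocks, and $W$ is finite. Hence $\Nf$ is regular and prefix-closed, and $\sigma$ is readable.

For the last claim, a matrix of determinant one with $c>0$ factors as
\[
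\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}1/c&a\\0&c\end{pmatrix}\omega\begin{pmatrix}1&d/c\\0&1\end{pmatrix},
\]
so $Y_i\in B^+\omega_{\alpha_i}B^+$. Suppose that $\nu\in N$ sends $\alpha$ to a positive root. Write an element of $B^+$ as a product of a torus element, an element of the root group of $\alpha$, and elements of the other positive root groups. The first two factors can be moved to the left past $\nu$, and the others to the right past $\omega_\alpha$. So $\nu B^+\omega_\alpha\subseteq B^+\nu\omega_\alpha B^+$, and the claim follows by induction on $k$.
\end{proof}

Next we introduce the coordinates used to cross a cycle of the building. Fix $\hat w\in W$ with two distinct descents $\alpha=\alpha(\hat w)$ and $\beta$. Then $\hat w$ is the unique longest element of the coset $\hat w\langle s_\alpha,s_\beta\rangle$. The order $m$ of $s_\alpha s_\beta$ is $2$, $3$ or $4$, and $\alpha$ is short if $m=4$. The set
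\[
\CC:=\{g\in G\mid w(g)\in\hat w\langle s_\alpha,s_\beta\rangle\}
\]
is invariant under right multiplication by $B$, $\omega_\alpha$ and $\omega_\beta$.

Let $\varpi$ be the fundamental weight of $\alpha$. In the irreducible representation with highest weight $\varpi$, choose a $G$-invariant lattice that is the sum of its weight components, and a highest weight vector $v_0$ in it. The component of weight $\hat w\varpi$ has rank one. Identify it with $\Z$, and let $p(g)\in\Z$ be the component of $gv_0$ of that weight. Since $\omega_\beta$ fixes $v_0$, we have $p(g\omega_\beta)=p(g)$. Also $p(gb)=\pm p(g)$ for $b\in B$. Put
\[
a_j(g):=p\bigl(g(\omega_\alpha\omega_\beta)^j\bigr)\qquad(0\le j<m).
\]
For $\SL_3(\Z)$, with the simple roots in their usual order, these are the entries of the bottom row of $g$, up to sign.

\begin{lem}\label{lem:sign}
For $g\in\CC$, the integers $p(g)$ and $p(\sigma(g))$ have the same sign. They are nonzero exactly when $w(g)\in\{\hat w,\hat ws_\beta\}$.
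\end{lem}

\begin{proof}
Since $g\in B^+\sigma(g)B^+$, the vector $gv_0$ is a positive multiple of $\sigma(g)v_0$, which has weight $w(g)\varpi$, plus vectors of strictly higher weights. Write $w(g)=\hat ww'$ with $w'\in\langle s_\alpha,s_\beta\rangle$. The difference $\varpi-w'\varpi$ is a nonnegative combination of $\alpha$ and $\beta$, and $\hat w$ makes both roots negative. So $w(g)\varpi\ge\hat w\varpi$. Equality holds exactly when $w'$ fixes $\varpi$, that is, when $w'\in\{1,s_\beta\}$.
\end{proof}

\begin{lem}\label{lem:moves}
For $0<j<m$ there is a letter $z_j=x_{\gamma_j}^{\pm1}$, with $\gamma_j\neq\beta$, such that right multiplication by $z_j^{\pm1}$ replaces $a_j$ by $a_j\pm a_0$. It fixes the other coordinates, with two exceptions when $m=4$: the letter $z_1^{\pm1}$ changes $a_2$ by $a_3$ or $-a_3$, and $z_3^{\pm1}$ changes $a_2$ by $a_1$ or $-a_1$.
\end{lem}

\begin{proof}
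Under the rank two subgroup belonging to $\alpha$ and $\beta$, the vector $v_0$ generates the irreducible representation with highest weight $\varpi$. For $m=2,3,4$ this is the standard representation of $\SL_2$, $\SL_3$, $\Sp_4$, respectively; in the last case we use that $\alpha$ is short. The vectors $v_j:=(\omega_\alpha\omega_\beta)^jv_0$ form its standard basis, up to order and signs. The weight of $v_j$ is $\varpi-\gamma_j$, where $(\gamma_1,\dots,\gamma_{m-1})$ is
\[
(\alpha),\qquad(\alpha,\ \alpha+\beta),\qquad\text{or}\qquad(\alpha,\ 2\alpha+\beta,\ \alpha+\beta).
\]
The element $x_{\gamma_j}$ adds $\pm v_k$ to $v_i$ if $\gamma_i=\gamma_j+\gamma_k$, where $\gamma_0=0$, and fixes $v_i$ if there is no such $k$. The only such equation with $j,k\ne0$ is $\gamma_2=\gamma_1+\gamma_3$ for $m=4$. Choose $z_j$ so that $z_jv_j=v_j+v_0$. The lemma follows, since $a_j(g)$ is a fixed linear function of $gv_j$.
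\end{proof}

\begin{thm}\label{thm:chevalley}
Let $\mathbf G$ be a simply connected Chevalley group scheme whose root system has no component of type $G_2$. Then $\mathbf G(\Z)$ is autostackable. In particular $\SL_n(\Z)$, $\GL_n(\Z)$ and $\Sp_{2n}(\Z)$ are autostackable for all $n$.
\end{thm}

\begin{proof}
We construct a guided flow function $\Phi$ for the normal forms of Proposition~\ref{prop:nf}.

Call an edge a \emph{Borel edge} if its label is some $x_\gamma^{\pm1}$ or lies in $H$. The \emph{top} of an edge $e_{g,\omega_\beta}$ is the longer of $w(g)$ and $w(g)s_\beta$. Such an edge is \emph{principal} if $\beta$ is the least descent of its top. A principal edge whose top is not $w(g)$ is a tree edge, and every tree edge labeled by $\omega_\beta$ is principal.

Let $\Phi$ fix tree edges and agree with $\Phi_U$ on the Cayley graph of $U$. The letters $y_\alpha^{\pm1}$ and $\omega_\alpha^{-1}$, and the letters of $A_U$ other than the $x_\gamma^{\pm1}$, can be written as fixed words in the $x_\gamma^{\pm1}$, the $\omega_\alpha$ and the elements of $H$. Use these words for all remaining edges with those labels. We are left with the Borel edges and the edges labeled by some $\omega_\beta$.

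\step{The flow function on Borel and principal edges:} Let $e_{g,z}$ be such an edge, not in the tree or in the Cayley graph of $U$. Suppose first that $g\in B$, so that $g=ut$ with $u\in U$ and $1\ne t\in H$. If $z\in H$, use the label $t^{-1}\cdot(tz)$, which gives a path in the tree. If $z=x_\gamma^{\pm1}$, use $t^{-1}\cdot(tzt^{-1})\cdot t$. Its outer edges are in the tree and its middle edge is in the Cayley graph of $U$.

Now suppose that $w(g)\ne1$. Put $\alpha:=\alpha(w(g))$, and omit the subscript $\alpha$ from $x,y,\omega,h$. Write $\nf(g)=\nf(g_0)Y$, where $Y$ is the last block, and let $\ell$ be the last letter of $Y$. We use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] If $f\in G$ and $Yf=bY'$ with $b\in B$ and $Y'\in\YY_\alpha$, then $\nf(gf)=\nf(g_0b)Y'$.
\end{itemize}
This holds because $w(g_0b)=w(g_0)$. In particular, right multiplication by $U^\alpha$ or by $h$ preserves the last block. Right multiplication by $\omega$ turns a last block of sign $\epsilon\ne0$ into one of sign $-\epsilon$, as one sees from the bottom row.

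\smallskip\noindent\emph{Case 1. Suppose that $z=x_\gamma^{\pm1}$ with $\gamma\ne\alpha$.} Use the label $\ell^{-1}v\ell$, where $v$ is a fixed word in the generators of $U^\alpha$ representing $\ell z\ell^{-1}$. The last block of $gz$ is $Y$, so the final edge is a tree edge.

\smallskip\noindent\emph{Case 2. Suppose that $z\in H$.} By (C1) and the equation $\omega^{-1}=h\omega$, we have $Yz\in HY'$, where $Y'$ is either $Y$ or the block obtained from $Y$ by inverting each letter after the first. Let $\ell'$ be the last letter of $Y'$. Then $\ell z=t'\ell'$ for some $t'\in H$, and we use the label $\ell^{-1}t'\ell'$. The final edge is a tree edge by $(*)$.

\smallskip\noindent\emph{Case 3. Suppose that $z=x^{-\epsilon}$ with $\epsilon=\pm1$.} Since the edge is not in the tree, $Y$ has sign $\epsilon$ and $\ell=y^\epsilon$. Use the identity $x^{-\epsilon}=y^{-\epsilon}\omega^\epsilon y^{-\epsilon}$, spelling $\omega^{-1}$ as $h\omega$. The last block of $g\ell^{-1}$ has sign $\epsilon$, so that of $g\ell^{-1}\omega^\epsilon$ has sign $-\epsilon$. Hence the final edge is a tree edge.

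\smallskip\noindent\emph{Case 4. Suppose that $z=\omega$ and $Y$ has at least three letters.} Let $\epsilon$ be the sign of $Y$. Then $\ell':=\omega^{-1}\ell\omega$ is $x^{-\epsilon}$ or $y^{-\epsilon}$. Use the label $\ell^{-1}\omega\ell'$. The final edge is a tree edge, as in Case~3.

\smallskip\noindent\emph{Case 5. Suppose that $z=\omega$ and $Y$ has at most two letters.} Write $Y\omega=bY'$, where $b$ is a word in $h$ and $x^{\pm1}$, and $Y'$ is a block or is empty. Use the label $Y^{-1}bY'$. The subpaths labeled by $Y^{-1}$ and $Y'$ lie in the tree.

\step{The flow function on the other edges:} Let $e=e_{g,\omega_\beta}$ be nonprincipal, with top $\hat w$. We use the notation of Lemmas~\ref{lem:sign} and~\ref{lem:moves} for $\hat w$ and $\beta$. Put $M:=|a_0(g)|$, which is positive. Call an edge starting at a vertex $g'\in\CC$ \emph{safe} if it is a Borel edge, or is labeled by $\omega_\alpha$, or is labeled by $\omega_\beta$ and has $|p(g')|<M$.

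Let $0<j<m$, and let $g'\in\CC$ satisfy
\begin{equation}\label{eq:small}
|a_0(g')|=M\qquad\text{and}\qquad|a_i(g')|<M\quad\text{for }0<i<j .
\end{equation}
The path from $g'$ labeled by $(\omega_\alpha\omega_\beta)^{j-1}\omega_\alpha$ is safe, since $p$ takes the values $a_1(g'),\dots,a_{j-1}(g')$ at its $\omega_\beta$-edges. At its endpoint $p$ takes the value $a_j(g')$. By Lemma~\ref{lem:sign}, the value of $\sigma$ there gives the sign of $a_j(g')$. We can return to $g'$ by a safe path, retracing our steps with $\omega_\alpha^{-1}$ and $\omega_\beta^{-1}$ spelled as $h_\alpha\omega_\alpha$ and $h_\beta\omega_\beta$. Call this closed path the \emph{$j$th excursion} from $g'$.

Next we define the \emph{$j$th test} at a vertex $g'$ satisfying~\eqref{eq:small}. It is a safe closed path that finds the signs of $a_j(g')+a_0(g')$ and $a_j(g')-a_0(g')$. We have $|a_j(g')|<M$ exactly when one of these is positive and the other is negative; in that case the test \emph{passes}. Otherwise the two signs determine the sign of $a_j(g')$. The sign of $a_0(g')$ is known from $\sigma(g')$, so the test \emph{returns} the letter $z\in\{z_j^{\pm1}\}$ for which
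\[
|a_j(g'z)|=|a_j(g')|-M .
\]
For $j\le2$ the vertices $g'z_j^{\pm1}$ also satisfy~\eqref{eq:small}, by Lemma~\ref{lem:moves}. The test goes to each of them, makes the $j$th excursion, and comes back.

For $j=3$ the vertices $g'z_3^{\pm1}$ satisfy $|a_1|<M$ and $|a_2|<2M$. At each of them run the second test, and if it returns a letter, move along that letter. This gives $|a_2|<M$ without changing $a_0$, $a_1$ or $a_3$. Then make the third excursion, and return to $g'$ along Borel edges.

The path $\Phi(e)$ begins by running the tests $j=1,\dots,m-1$ at $g$, in this order, stopping if one of them returns a letter. Condition~\eqref{eq:small} holds for each test that is run. There are two ways to finish.
\begin{enumerate}
\item[(a)] If a letter $z$ is returned, finish with $z\,\omega_\beta\,z'$, where $z':=\omega_\beta^{-1}z^{-1}\omega_\beta$. By (C2), $z'$ is a letter $x_\gamma^{\pm1}$.
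\item[(b)] If all tests pass, finish with $(\omega_\alpha\omega_\beta)^{m-1}\omega_\alpha\,t$, where $t\in H$ is chosen so that this word represents $\omega_\beta$. Such a $t$ exists because $(s_\alpha s_\beta)^m=1$. This path is safe, since $|a_j(g)|<M$ for $0<j<m$.
\end{enumerate}

\step{Properties (F1) and (F2):} In every case the label represents the letter being replaced, and only finitely many labels occur. Tree edges are fixed by definition.

\step{Property (F3):} The edges of the Cayley graph of $U$ are settled, and hence so are all Borel edges starting in $B$. For $g\notin B$, order the pairs
\[
(\text{length of }w(g),\ \text{length of the last block of }g)
\]
lexicographically. In Cases 1--5, every non-tree edge of the new path is a Borel or principal edge whose initial vertex lies in $B$ or has a smaller pair. So all Borel and principal edges are settled.

For the remaining edges labeled by some $\omega_\beta$, we use induction on the length of the top. For fixed $\hat w$ and $\beta$ we use a second, lexicographic, induction on
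\[
\bigl(|a_0(g)|,\ |a_1(g)|,\ |a_3(g)|,\ |a_2(g)|\bigr),
\]
omitting the entries of index at least $m$. An $\omega_\alpha$-edge starting in $\CC$ either has top $\hat w$, and is then principal, or has a shorter top. A safe $\omega_\beta$-edge either has a shorter top, or has top $\hat w$ and a smaller value of $|a_0|$. Thus safe edges are settled.

The only edge of $\Phi(e)$ that is not safe is $e_{gz,\omega_\beta}$ in (a). It has top $\hat w$. By Lemma~\ref{lem:moves}, the letter $z$ lowers one entry of the tuple and fixes all earlier entries. So this edge is settled too, and hence so is $e$. Every edge not yet considered flows to edges of the kinds already treated.

\step{Autostackability:} Let $\tau(g)$ record $\sigma(g)$, the last two letters of $\nf(g)$, and, if $g\in U$, the labels given by $\Phi_U$ at $g$. This function is readable. For a nonprincipal edge $e_{g,\omega_\beta}$, the top is determined by $\beta$ and $\sigma(g)$. Each later choice depends on the values of $\sigma$ at vertices that the path has already visited. For every other non-tree edge $e_{g,a}$, the whole label is determined by $a$ and $\tau(g)$. So $\Phi$ is guided, and $G$ is autostackable by Theorem~\ref{thm:guided}.

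The groups $\SL_n(\Z)$ and $\Sp_{2n}(\Z)$ are the cases of types $A_{n-1}$ and $C_n$. The claim for $\GL_n(\Z)$ follows from Theorem~\ref{thm:closure}.
\end{proof}

\begin{rmk}\label{rmk:limits}
Lemma~\ref{lem:moves} fails in type $G_2$, where $-\varpi$ is a weight and $2\varpi$ is not a root. The argument also does not treat cocompact lattices, non-split forms, or proper subgroups of finite index in $\mathbf G(\Z)$. We make no claim about those groups.
\end{rmk}

\section{Automorphism groups of free groups}\label{sec:free}

Let $F=F_n$ be free on an ordered set $X$, with $n\ge2$. Automorphisms act on the right.

\begin{defn}
A \emph{marked graph} is a finite connected graph $\Lambda$ with a base vertex and reduced edge loops $u_1,\dots,u_n$ at that vertex, such that the loops form a basis of $\pi_1(\Lambda)$, together cross every edge, and satisfy:
\begin{itemize}
\item[(M)] the first directed edges of $u_1$, $u_1^{-1}$ and $u_2$ are distinct.
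\end{itemize}
The \emph{weight} $|e|$ of an edge is the total number of times that the loops cross it, in either direction. The \emph{height} of $\Lambda$ is $\|\Lambda\|:=\sum_e3^{|e|}$, summed over unoriented edges.
\end{defn}

For a hyperbolic isometry $f$ of a tree and a vertex $o$, the geodesic from $o$ to $fo$ begins with the same edge as the ray from $o$ to the attracting end of $f$. So (M) says that, in the universal cover, the base point is the median of the attracting ends of $u_1$, $u_1^{-1}$ and $u_2$. These ends are distinct. Hence for any basis exactly one change of base point in the universal cover achieves (M).

Let $\Omega$ be the set of bases of $F$ that satisfy (M), regarded as marked graphs on the rose with petals $X$. Each basis is simultaneously conjugate to exactly one member of $\Omega$. We may therefore identify $\Out(F)$ with $\Omega$, sending the class of $\psi$ to the conjugate of $X\psi$ that lies in $\Omega$.

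We use two operations on marked graphs. The first is to collapse a forest. This erases its edges from the loops and leaves them reduced. It takes medians to medians, so the result is a marked graph, and the height does not increase. Let $\Omega(\Lambda)\subset\Omega$ be the set of \emph{labeled collapses} of $\Lambda$, obtained by collapsing a maximal tree and then orienting the remaining edges and labeling them by $X$.

For the second, a marked graph $\Lambda'$ is an \emph{unfolding} of $\Lambda$ if a single fold $\Lambda'\to\Lambda$ takes the loops of $\Lambda'$ to those of $\Lambda$ without cancellation. The two folded edges have positive weights whose sum is the weight of their image, so $\|\Lambda'\|<\|\Lambda\|$.

\begin{lem}\label{lem:unfold}
If $\Lambda$ has no unfolding, then each member of $\Omega(\Lambda)$ is a signed permutation of $X$.
\end{lem}

\begin{proof}
The loops define a surjective homotopy equivalence from a wedge of $n$ subdivided circles to $\Lambda$. By Stallings' theorem it is a composition of folds. If there is at least one fold, the domain of the last one is an unfolding of $\Lambda$: its loops are reduced and satisfy (M) because their images do. Otherwise $\Lambda$ is the wedge itself, and a maximal tree omits exactly one edge from each loop.
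\end{proof}

We next describe the unfoldings of $g=(u_1,\dots,u_n)\in\Omega$. The \emph{Whitehead graph} $\Wh(g)$ has vertex set $X^{\pm1}\cup\{*\}$. It has an edge $\{x^{-1},y\}$ for each occurrence of a two-letter subword $xy$ in one of the words $*u_i*$, where $*^{-1}=*$. Thus the edges of $\Wh(g)$ correspond to the vertices of the $n$ intervals spelling the $u_i$.

Suppose that the edges of $\Wh(g)$ are partitioned into classes, with all edges at $*$ in one class. In the $n$ intervals, identify the vertices in each class. Then identify edges that have the same label, initial vertex and terminal vertex. We call the result the \emph{graph of the partition}. It is connected, it maps to the rose, and the $u_i$ lift to based loops in it.

It follows that $\Wh(g)$ is connected. Indeed it has no isolated vertices, since every letter of $X$ occurs in a basis. If it were disconnected, some partition would have a graph with two vertices and $n$ edges, and a free group of rank $n-1$ would map onto $F$.

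A \emph{cut} of $g$ is a pair $(a,P)$, where $a\in X^{\pm1}$ and $P$ is the vertex set of a nonempty union of components of $\Wh(g)-a$, with $a^{-1}\notin P$. The edges meeting $P$, and the remaining edges, form two connected subgraphs whose only common vertex is $a$. We call them the \emph{sides} of the cut. The graph $\Lambda(a,P)$ of this partition has two edges labeled $a$, exactly one of them a loop, and folding them gives the rose. So $\Lambda(a,P)$ is an unfolding of $g$.

Conversely, every unfolding of $g$ has this form. It has two vertices, so exactly one of the two folded edges is a loop. Let $a$ be their label and let $q$ be the initial vertex of the other edge. Then take for $P$ the labels of the remaining directed edges leaving $q$, together with $*$ if $q$ is the base vertex.

Let $g^{a,P}\in\Omega$ be obtained by collapsing the $a$-edge of $\Lambda(a,P)$ that is not a loop. In terms of the words $*u_i*$, this deletes $a$ from each subword $xa$ with $x^{-1}\in P$, and $a^{-1}$ from each subword $a^{-1}y$ with $y\in P$.

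\begin{defn}
A \emph{link} is a directed connection between members of $\Omega$, of one of two kinds. An \emph{exchange} joins two labeled collapses of a marked graph $\Lambda$ with at most two vertices; its \emph{cost} is $\|\Lambda\|+\frac12$. A \emph{deletion} joins $g$ and $g^{a,P}$, in either direction; its \emph{cost} is $\|g\|$.
\end{defn}

For each $g$ that has a cut, choose a \emph{preferred} cut, by a rule that depends only on which pairs of vertices are adjacent in $\Wh(g)$. If $g$ has no cut, it is a signed permutation of $X$ by Lemma~\ref{lem:unfold}. The \emph{tree links} are the preferred deletions, and the one-vertex exchanges between $X$ and its nontrivial signed permutations. Deletion lowers height, so they form a tree with vertex set $\Omega$.

\begin{lem}\label{lem:common}
Let $\Lambda'$ have at most three vertices and be an unfolding of both $\Lambda_1$ and $\Lambda_2$, which may be equal. Then any $g_1\in\Omega(\Lambda_1)$ and $g_2\in\Omega(\Lambda_2)$ are joined by at most four links, each of cost at most $\max(\|\Lambda_1\|,\|\Lambda_2\|)$.
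\end{lem}

\begin{proof}
Let $D$ be the maximal tree of $\Lambda_i$ collapsed to obtain $g_i$, and let $d$ be the image in $\Lambda_i$ of the folded edges. If $d$ lies in $D$, then the preimage of $D$ is a maximal tree of $\Lambda'$, so $g_i\in\Omega(\Lambda')$. If not, the preimage is a spanning forest with two components, and collapsing it gives an unfolding of $g_i$. In this case a deletion of cost $\|g_i\|\le\|\Lambda_i\|$ joins $g_i$ to a member of $\Omega(\Lambda')$.

Any two maximal trees of $\Lambda'$ are related by at most two swaps of a single edge. For each swap, collapse the intersection of the two trees involved. This shows that any two members of $\Omega(\Lambda')$ are joined by at most two exchanges, each of cost at most $\|\Lambda'\|+\frac12<\|\Lambda_i\|$.
\end{proof}

The next result is our form of peak reduction. Weights are used to verify that costs decrease, but never to choose the links.

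\begin{prop}\label{prop:peak}
The endpoints of any link are joined by a chain of at most nine links, each of which is a tree link or has smaller cost.
\end{prop}

\begin{proof}
Consider an exchange in $\Lambda$. If $\Lambda$ has an unfolding, apply Lemma~\ref{lem:common} with $\Lambda_1=\Lambda_2=\Lambda$. Otherwise both endpoints are signed permutations of $X$, and at most two tree links join them.

Now consider the deletion between $g$ and $g^{a,P}$, and let $(b,Q)$ be the preferred cut of $g$. It suffices to join $g^{a,P}$ to $g^{b,Q}$ by at most eight links of cost less than $\|g\|$.

\smallskip\noindent\emph{Case 1. Suppose that $b\ne a^{\pm1}$.} Let $E$ be the side of $(a,P)$ that does not contain $b$, and let $E'$ be the side of $(b,Q)$ that does not contain $a$. Since $E$ is connected, contains $a$ and avoids $b$, it is disjoint from $E'$. Partition the edges into those of $E$, those of $E'$, and the rest. The vertices $a$ and $b$ each meet two classes, and every other vertex meets only one. So the graph of the partition has two $a$-edges with a common terminal vertex, two $b$-edges with a common terminal vertex, and one edge for each other generator. Folding the $b$-edges gives $\Lambda(a,P)$, and folding the $a$-edges gives $\Lambda(b,Q)$. Both have height less than $\|g\|$, so Lemma~\ref{lem:common} applies.

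\smallskip\noindent\emph{Case 2. Suppose that $b=a$.} Then $(a,P\cup Q)$ is a cut. If $Q\not\subseteq P$, partition the edges into those meeting $P$, those meeting $Q\setminus P$, and the rest. The graph of this partition is an unfolding of both $\Lambda(a,P)$ and $\Lambda(a,P\cup Q)$. Hence at most four links of cost less than $\|g\|$ join $g^{a,P}$ to $g^{a,P\cup Q}$. If $Q\subseteq P$ these two bases are equal. The same argument applies to $g^{a,Q}$.

\smallskip\noindent\emph{Case 3. Suppose that $b=a^{-1}$.} The set $P\cup\{a\}$ spans a connected subgraph avoiding $a^{-1}$, and $a\notin Q$, so $P\cap Q=\emptyset$. Replace the petal $a$ of the rose by a triangle
\[
o\xrightarrow{\ e'\ }p\xrightarrow{\ e\ }q\xrightarrow{\ e''\ }o .
\]
For every other letter $x\in X^{\pm1}$, attach the initial end of its edge at $p$ if $x\in P$, at $q$ if $x\in Q$, and at $o$ otherwise. Place the base vertex by applying the same rule to $*$.

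In $\Wh(g)$, all edges leaving $P$ end at $a$, and all edges leaving $Q$ end at $a^{-1}$. So the loops lift as follows. Each occurrence of $a$ becomes $e'ee''$, except that $e'$ is omitted if the cut $(a,P)$ deletes that occurrence, and $e''$ is omitted if $(a^{-1},Q)$ does. Occurrences of $a^{-1}$ are treated in the same way. Each cut deletes some occurrences but not all, since both of its sides meet the cut vertex. Thus
\[
0<|e'|<|a|\qquad\text{and}\qquad0<|e''|<|a|.
\]
Distinct first letters lift to distinct first edges, so we have a marked graph. Collapse $e$ to obtain a marked graph $\Theta$ with two vertices. Then $\|\Theta\|<\|g\|$, because $2\cdot3^{|a|-1}<3^{|a|}$. Collapsing $e''$ in $\Theta$ gives $g^{a,P}$, and collapsing $e'$ gives $g^{b,Q}$. Heights are integers, so this exchange has cost less than $\|g\|$.
\end{proof}

\begin{thm}\label{thm:out}
The groups $\Out(F_n)$ and $\Aut(F_n)$ are autostackable for all $n$.
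\end{thm}

\begin{proof}
For $n\le1$ the groups are finite. For $n\ge2$ the kernel of $\Aut(F)\to\Out(F)$ is $F$, so by Theorem~\ref{thm:closure} it suffices to treat $\Out(F)$.

The \emph{template} of a link is what remains when the loops are forgotten. For an exchange it is the isomorphism type of the based graph together with its ordered pair of labeled collapses. For a deletion it is the pair $(a,P)$ together with a direction. There are finitely many templates. A template $c$ specifies two homotopy equivalences from one graph to the rose, and hence an element $\bar c\in\Out(F)$. A link with template $c$ starting at $g$ ends at $g\bar c$. There is at most one such link, since its loops must be the reduced lifts of those of $g$. If it exists, we say that $c$ is \emph{valid} at $g$.

For each Nielsen generator $\nu$ and each $g$, there is an exchange from $g$ to $g\nu$. Indeed $\nu$ is induced by two labeled collapses of a graph with at most two vertices and no vertex of valence one. Lift $g$ along the first collapse, and put the base point at the median. The result is a marked graph whose two collapses satisfy (M), and so they are $g$ and $g\nu$.

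Let $A$ be the set of templates $c$ with $\bar c\ne1$, with reversal of direction as the inversion. This is a generating set, and the tree links give a spanning tree of its Cayley graph.

\step{The flow function:} Fix tree edges. If $e_{g,c}$ is a non-tree edge and $c$ is valid at $g$, let $\Phi(e_{g,c})$ be the chain from Proposition~\ref{prop:peak}, omitting links whose endpoints coincide. Whenever that construction offers a choice, take the first available option in a fixed ordering of the finitely many unmarked possibilities. If $c$ is not valid at $g$, write $\bar c$ as a fixed product of Nielsen generators, and let $\Phi(e_{g,c})$ be the first corresponding chain of valid exchanges.

\step{Properties (F1)--(F3):} The first two hold by construction. Valid edges are settled by induction on cost, and every other edge flows to a path of valid edges.

\step{Autostackability:} For a graph with loops $u_1,\dots,u_n$ and for $r\ge2$, let $S_r$ be the set of pairs $(i,v)$ such that $v$ is a subword of $*u_i*$ of length at most $r$. We claim that, for some $r$, the label of $\Phi(e_{g,c})$ depends only on $c$ and $S_r(g)$.

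Every graph used to construct $\Phi(e_{g,c})$ has at most three vertices. It is reached from $g$ by a bounded number of steps of the following kinds.
\begin{itemize}
\item A collapse erases subwords of length at most two.
\item A lift along a collapse inserts, between consecutive symbols, a path that depends only on those two symbols.
\item A fold or a relabeling renames letters.
\item An unfolding renames each letter according to an adjacent symbol.
\end{itemize}
After each step, $S_k$ is determined by the unmarked description of the step and the previous value of $S_{k'}$, where $k'$ depends only on $k$. The choices in the construction depend on which cuts and unfoldings exist, whether the loops are reduced, whether they cross every edge, and whether (M) holds. All of these are decided by $S_2$. So is the question of which signed permutation, if any, a given basis is. This proves the claim.

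It remains to show that the normal forms are regular and that $S_r$ is readable. A normal form consists of at most one signed permutation followed by reversed preferred deletions. Let $c$ be the template of a reversed deletion. It acts on $g$ by a lift along a collapse followed by a fold. So it inserts at most one letter between consecutive symbols, by a rule depending only on those symbols, and its validity is decided by $S_2(g)$.

If $c$ is valid, no cancellation occurs. Each subword of $g\bar c$ of length at most $r$ then lies in the image of a subword of $g$ of length at most $r$: discard the inserted letters, and for an inserted letter at either end add the neighboring original symbol. Hence $S_r(g\bar c)$ is determined by $c$ and $S_r(g)$, with the \emph{same} $r$. This set also decides whether the cut of $c$ is the preferred cut of $g\bar c$, that is, whether $\nf(g)c$ is a normal form.

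Thus the finitely many values of $S_r$ are the states of an automaton that accepts the normal forms and is in state $S_r(g)$ after reading $\nf(g)$. The labels of $\Phi$ are therefore readable, and $\Out(F)$ is autostackable.
\end{proof}

By~\cite{BHH}, a group is autostackable exactly when it has a regular bounded convergent prefix-rewriting system, so all the groups in Theorems~\ref{thm:chevalley} and~\ref{thm:out} have such systems. Our rules depend on the whole prefix, through $\sigma$ or $S_r$. The constructions do not show that these groups have finite convergent rewriting systems.

\end{document}
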